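\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}

\title{\bf On the primes in the denominators of vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $F(\tau)$ be a vector-valued modular form of any dimension, with rational exponents and with Fourier coefficients in a number field. We prove that unless the components of $F(\tau)$ are congruence forms, a \emph{single} prime occurs to unbounded powers in the denominators. More precisely, either the exponent of some prime grows linearly, or the exponents of a positive proportion of all primes grow like $\log n$. The rate $\log n$ is best possible. This answers a question of Mason in every dimension, and gives a local form of the theorem of Calegari, Dimitrov and Tang. The main step is a gap theorem for $p$-adic differential equations which requires no Frobenius structure.
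\end{abstract}

\section{Introduction}

Write $\Gamma=SL(2,\Z)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Throughout, $\rho:\Gamma\rightarrow GL(d,\C)$ is a representation for which
\[
\rho(T)=\mathrm{diag}(e^{2\pi i m_1},\dots,e^{2\pi i m_d})
\]
has finite order $N$. It may be reducible, and its image may be infinite. A vector-valued modular form of weight $k\in\Z$ for $\rho$ is a column $F=(f_1,\dots,f_d)^t$ of holomorphic functions on the upper half-plane $\mathfrak{H}$ such that
\[
F|_k\gamma=\rho(\gamma)F\quad(\gamma\in\Gamma),\qquad f_i(\tau)=\sum_{n\gg-\infty}a_{n,i}\,q^{m_i+n},\qquad q=e^{2\pi i\tau}.
\]
We fix such an $F$, and assume that the $a_{n,i}$ lie in a number field $K\subset\C$ and that the $f_i$ are linearly independent. The second condition is harmless, since redundant components can be discarded. As in \cite{M2}, $\rho$ is called \emph{modular} if its kernel is a congruence subgroup.

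\medskip
For modular $\rho$ the coefficients of $F$ have a common denominator. Mason \cite{M2} conjectured the converse. He proved it for irreducible $2$-dimensional $\rho$ whose projective level $M$ (the order of $\rho(T)$ modulo scalars) does not divide $60$. His proof gives more than was conjectured: it exhibits a fixed prime whose exponent in the denominators tends to infinity. In the last section of \cite{M2} he asks whether such a prime exists in the remaining cases, and whether all but finitely many primes occur in the denominators.

Franc and Mason \cite{FM} finished the proof of the conjecture for $d=2$, and Franc, Gannon and Mason \cite{FGM} answered the two questions in that dimension. Both papers rest on explicit hypergeometric formulas, which are not available for general $\rho$. Calegari, Dimitrov and Tang \cite{CDT} proved the conjecture for all $d$, together with the conjecture of Atkin and Swinnerton-Dyer on noncongruence subgroups. If $\rho(\Gamma)$ is finite, only finitely many primes occur in the denominators, so their theorem does produce an unbounded prime; Guo \cite{Gu} has made this case quantitative. If $\rho(\Gamma)$ is infinite it does not. The denominators might be spread over infinitely many primes, each occurring to a bounded power, as they are in $\sum_p q^p/p$. We show that this cannot happen.

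\medskip
Let $v$ be a finite place of $K$ over $p$, regarded as a valuation with $v(p)=1$, and put
\[
\delta_v(n)=\max\big(0,\ \max_{i,\ m\leq n}-v(a_{m,i})\big).
\]
We call $v$
\begin{itemize}
\item[] \emph{bounded} if $\delta_v(n)$ is bounded,
\item[] \emph{logarithmic} if $c\log n\leq\delta_v(n)\leq C\log n$ for some $c,C>0$ and all large $n$,
\item[] \emph{linear} if $\limsup\delta_v(n)/n>0$.
\end{itemize}
Here is our main result.

\medskip\noindent
{\bf Theorem 1} Suppose that $\rho$ is not modular. Then at least one of the following holds, and (a) holds if $\rho(\Gamma)$ is finite.

(a) Some place of $K$ is linear.

(b) The primes lying below a logarithmic place have positive lower density.

\noindent
In particular, $\rho$ is modular if, and only if, the coefficients of $F$ are $v$-adically bounded for each $v$ separately.

\medskip
Thus for nonmodular $\rho$ there is always a place $v$ with $\limsup\delta_v(n)/\log n>0$. No faster function can replace $\log n$: for the classes left open in \cite{M2}, we show in Section 6 that $\delta_p(n)=O(\log n)$ at every prime. Theorem 1 depends on the following description of what happens at one place.

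\medskip\noindent
{\bf Theorem 2} (a) Every place $v\nmid 6N$ is bounded, logarithmic or linear.

(b) At all but finitely many of the bounded places $v$, every $a_{n,i}$ is $v$-integral.

(c) Let $v\nmid6N$, and extend $v$ to $\overline{\Q}$. Then $v$ is bounded if, and only if, each $f_i$ is a uniform $v$-adic limit of weakly holomorphic modular forms of weight $k$ on subgroups of finite index in $\Gamma$, whose coefficients are algebraic and $v$-adically bounded.

\medskip
Part (c) is a $p$-adic counterpart of Mason's conjecture: boundedness at one good prime already makes $F$ classical modulo every power of that prime. We also obtain a positive answer to his second question for a large class of $\rho$.

\medskip\noindent
{\bf Theorem 3} Suppose that some nonzero vector-valued modular form for $\rho$, of weight $k'$, involves only powers $q^m$ with $m>k'/12$. Then every place $v\nmid6N$ is logarithmic or linear.

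\medskip
A holomorphic form of negative weight satisfies this hypothesis. Suppose, for example, that the $f_i$ are a fundamental system for a monic modular linear differential equation with exponents $m_i\in[0,1)$, as for the form of least weight in \cite{M2}. Then $12\sum m_i=d(k+d-1)$ by \cite{M1}, so $k<13-d$, and Theorem 3 applies whenever $d\geq13$.

\medskip
The proofs view $F$ as a section of a bundle with connection on a compact modular curve. The key result is Proposition \ref{gap}. For a connection on a projective $p$-adic curve with good reduction, it says that if the denominators of the solutions have exponent $o(\log n)$, then the solutions are integral with respect to every lattice with semistable reduction. In the presence of a Frobenius structure, growth of solutions is studied through slopes \cite{CT}, and Theorem 2(c) is akin to Katz's description of unit-root crystals \cite{K}. No Frobenius structure is known for our connections. We use instead that a curve over a finite field carries only finitely many semistable bundles of given rank and degree. This pigeonhole argument for Frobenius descents is due to Brenner and Kaid \cite{BK}, following \cite{Gi} and \cite{LS}; see also \cite{EM}. What we add is its application to the lattices generated by differential operators of bounded order. To pass from Theorem 2 to Theorem 1 we use an algebraicity criterion of the type introduced by Andr\'e \cite{A}, with the gain in conformal radius observed in \cite{CDT}, and then the main theorem of \cite{CDT} itself.

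\medskip
Section 2 constructs the connection and states the results that we quote. Section 3 treats connections on $p$-adic curves. Theorems 2 and 3 are proved in Section 4, and Theorem 1 in Section 5. Section 6 discusses sharpness and what remains open.

\section{Background}

Put $\ell=12N$ and $t=q^{1/\ell}$. The compact modular curve $X=X(\ell)$ has genus at least $2$. It has a smooth projective model over $\Z[1/\ell]$ with geometrically connected fibres, on which the cusps are finite \'etale over the base and $\infty$ is a section with completed ring $\Z[1/\ell][[t]]$ (\cite{DeR}). The field $K(X)$ consists of the modular functions of level $\ell$ with expansion in $K((t))$.

Let $x=\lambda/16$, where $\lambda$ is Legendre's modular function. Both $x$ and $\eta^2$ are holomorphic and nonvanishing on $\mathfrak{H}$, and each is a power of $t$ times a unit of $\Z[[t]]$. Choose an integer $\nu\geq0$ so that
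\[
G=(g_1,\dots,g_d)^t=x^{\nu}\eta^{-2k}F\in K[[t]]^d.
\]
Then $G(\gamma\tau)=\rho(\gamma)G(\tau)$ for $\gamma\in\Gamma(\ell)$. For a matrix $Y$ over $K_v[[t]]$, let $\delta_v(Y,n)$ be the least $b\geq0$ such that the coefficients of $t^0,\dots,t^n$ all have valuation $\geq-b$. The type of a place, and integrality at that place, can be read off from $\delta_v(G,n)$. In particular $v$ is not linear precisely when $G$ converges on the disc $|t|_v<1$.

\medskip
If $E$ is a bundle with connection, a \emph{solution} of $E$ at $\infty$ is an $\cO_{X,\infty}$-linear map $E_\infty\rightarrow K[[t]]$ which commutes with differentiation. The solutions form a $K$-space of dimension $\mathrm{rank}\,E$.

\begin{lemma}\label{bundle}
There are a bundle $E$ of rank $d$ on $X_K$ with a connection having no singularities, a rational section $s$ of $E$, and a basis $\xi_1,\dots,\xi_d$ of solutions at $\infty$, such that $\xi_i(s)=g_i$. The poles of $s$ are cusps other than $\infty$, and the derivatives of $s$ span $E$ at the generic point.
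\end{lemma}
{\bf Proof} Let $\partial=d/dx$. The $g_i$ satisfy a unique monic equation of order $d$ in $\partial$. Its coefficients are ratios of determinants. They are invariant under $\Gamma(\ell)$, meromorphic at the cusps, and lie in $K((t))$, so they lie in $K(X)$. Hence the $K(X)$-span $\mathcal{W}$ of $G,\partial G,\dots$ is a differential module of dimension $d$.

The parabolic elements of $\Gamma(\ell)$ lie in $\ker\rho$, so $\rho$ defines a flat bundle $E_\C$ on the compact curve $X(\C)$. Its space of rational sections is $\mathcal{W}\otimes\C(X)$. A rational section is regular at a point exactly when its iterated derivatives with respect to a local parameter have poles of bounded order there. This condition is invariant under $\mathrm{Aut}(\C/K)$, so $E_\C$ descends to a bundle $E$ with generic fibre $\mathcal{W}$. Take $s=G$, and let $\xi_i$ be the $i$th coordinate. $\hfill\Box$

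\bigskip
We use the following known results.

\medskip\noindent
(I) (\cite{CDT}, Theorem 1.0.1) A modular function on a subgroup of finite index in $\Gamma$, holomorphic on $\mathfrak{H}$, meromorphic at the cusps, and with expansion in $\Z[[t]]$, is invariant under a congruence subgroup.

\medskip\noindent
(II) (Dwork--Robba \cite{DR}; \cite{DGS}, Chapter IV) Suppose that $Y\in GL(d,K_v[[t]])$ converges on $|t|_v<1$, that $Y(0)=I$, and that all coefficients of $Y^{-1}dY/dt$ have valuation $\geq-b$, where $b\geq0$. Then
\[
\delta_v(Y,n)\leq(d-1)(b+\lfloor\log n/\log p\rfloor),\qquad n\geq1.
\]

\noindent
(III) Semistability of a bundle on a smooth projective curve is unaffected by field extension and is open in families \cite{HL}. Over a finite field, there are finitely many isomorphism classes of semistable bundles of given rank and degree zero \cite{BK}.

\medskip\noindent
(IV) (\cite{LS}, Satz 1.4) Let $V$ be a bundle on a smooth projective curve over a finite field, and $\mathrm{Fr}$ the absolute Frobenius. If $(\mathrm{Fr}^j)^*V\cong V$ for some $j\geq1$, then $V$ is trivial on a finite \'etale cover.

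\section{Connections on a $p$-adic curve}

In this Section $K_v$ is any finite extension of $\Q_p$, with integers $\fo$ and uniformizer $\pi$. Let $\cX$ be any smooth projective curve over $\fo$ with geometrically connected fibres, $\bar X$ its special fibre, and $P$ a section with completed ring $\fo[[t]]$. Let $E$ be a bundle of rank $d$ with connection on the generic fibre. Like every bundle with connection in characteristic zero, it has degree zero.

Let $A\subset\fo[[t]]$ be the local ring of $\cX$ at the reduction of $P$, and $R$ the local ring at the generic point of $\bar X$. Choose a generator $z\in A$ of the ideal of $P$, so that $\fo[[z]]=\fo[[t]]$ and $\delta_v$ may be computed in either variable. The sheaf $\cD_{<n}$ of differential operators of order $<n$ on $\cX/\fo$ has the basis
\[
\partial^{[i]}=\frac{1}{i!}\Big(\frac{d}{dz}\Big)^i,\qquad 0\leq i<n,
\]
wherever $z$ is an \'etale coordinate. The union $\cD$ of these sheaves acts on $E$. A section of a $\cD$-module is \emph{horizontal} if it is killed by all operators that kill $1$. A bar denotes reduction modulo $\pi$.

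A \emph{lattice} is a bundle $L$ on $\cX$ with $L[1/p]=E$. Taking the stalk at the generic point of $\bar X$ identifies lattices with $R$-lattices $\Lambda$ in the space of rational sections of $E$. Indeed the sections of $E$ lying in $\Lambda$ form a reflexive coherent sheaf, which is locally free because $\cX$ is a regular surface. Every $\bar L$ has degree zero.

The bundle $E$ is free over the principal ideal domain $A[1/p]$. Given a basis $e_1,\dots,e_d$ and a basis $\xi_1,\dots,\xi_d$ of solutions at $P$, put
\[
Y=(\xi_i(e_j))\in GL(d,K_v[[t]]).
\]
Changing the bases alters $\delta_v(Y,n)$ by a bounded amount. Finally, $\mu_{\min}(V)$ denotes the least slope of a nonzero quotient bundle of $V$.

\begin{lemma}\label{descent}
Let $V$ be a bundle of rank $d$ and degree zero on $\bar X$.

(a) For each $C>0$ there is an integer $B\geq0$, depending only on $\bar X$, $d$ and $C$, with the following property. If $V$ is a module over $\bar\cD_{<p^{m+B}}$ and $\mu_{\min}(V)\geq-Cp^m$, then on some connected finite \'etale cover $V$ has a basis of global sections killed by the $\partial^{[i]}$, $0<i<p^m$.

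(b) If $V$ is a module over $\bar\cD$, then on some connected finite \'etale cover $V$ is a trivial bundle and all its global sections are horizontal.
\end{lemma}
{\bf Proof} (a) The sheaf $\bar\cD_{<p^j}$ is the ring of endomorphisms of $\cO_{\bar X}$ over its subring of $p^j$th powers. For $j\leq m+B$, let $V_j$ be the sheaf of sections of $V$ killed by the $\partial^{[i]}$, $0<i<p^j$. We regard it as a bundle on $\bar X$ by means of the $p^j$th power map. By Morita equivalence (Cartier descent, see \cite{Gi}),
\[
V=(\mathrm{Fr}^j)^*V_j,\qquad V_{j-1}=\mathrm{Fr}^*V_j.
\]
Thus $\deg V_j=0$ and $\mu_{\min}(V_j)\geq-Cp^{m-j}$. A bundle of degree zero which is not semistable has $\mu_{\min}\leq-1/d$. So $V_j$ is semistable once $p^{j-m}>dC$. By (III), if $B$ is large enough there are $m\leq j<j'\leq m+B$ with $V_j\cong V_{j'}$. Then $(\mathrm{Fr}^{j'-j})^*V_j\cong V_j$, and by (IV) $V_j$ has a basis of global sections on a finite \'etale cover. This is the required basis of $V$.

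(b) Part (a) applies for every $m$. Fix a connected cover on which $V$ is trivial. On a further cover, each of its global sections is a constant linear combination of the basis given by (a). So it is killed by the $\partial^{[i]}$ with $0<i<p^m$, and $m$ is arbitrary. $\hfill\Box$

\begin{propn}\label{gap}
Suppose that $Y$ converges on $|t|_v<1$ and that
\[
\liminf_{n\rightarrow\infty}\delta_v(Y,n)/\log n=0.
\]
Then $E$ is semistable, and it has a lattice with semistable reduction. Every such lattice $L$ is stable under $\cD$. If $e_1,\dots,e_d$ is an $A$-basis of $L$, then $Y(0)^{-1}Y$ has entries in $\fo[[t]]$.
\end{propn}
{\bf Proof} Start with an arbitrary lattice $L_0$, with stalk $\Lambda_0$, and form $Y$ with an $A$-basis of $L_0$. Put
\[
\Lambda_m=\cD_{<p^m}\Lambda_0,
\]
and let $L_0\subseteq L_1\subseteq\cdots$ be the corresponding lattices. Constants below may depend on $L_0$, but not on $i$, $m$ or $n$.

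\medskip
\emph{Step 1. For every $B$, there are infinitely many $m$ with $\Lambda_m=\Lambda_{m+B}$.}

Let $U_i$ be the matrix over $A[1/p]$ which expresses the $\partial^{[i]}e_j$ in terms of the $e_j$. Then
\begin{equation}\label{Ui}
\partial^{[i]}Y=YU_i,\qquad (i+1)U_{i+1}=dU_i/dz+U_1U_i.
\end{equation}
The logarithmic derivative of $\det Y$ is $\mathrm{tr}\,U_1$, which has no pole in the open unit disc. So $\det Y$ has no zero there, and is therefore a constant times a unit of $\fo[[t]]$. Cramer's rule now gives
\begin{equation}\label{cramer}
\delta_v(U_i,n)\leq d\,\delta_v(Y,n+i)+C_1.
\end{equation}
By (\ref{Ui}) there is an effective divisor $\mathfrak{d}$ on the generic fibre such that the poles of $U_i$ are bounded by $i\mathfrak{d}$. Multiply a nonzero entry of $U_i$ by a power of $\pi$ to obtain a unit $f$ of $R$. Then $f\in A$, and $\bar f$ is a nonzero rational function on $\bar X$ with at most $i\deg\mathfrak{d}$ poles. It vanishes at $\bar P$ to order at most $i\deg\mathfrak{d}$. So the valuation in $R$ of an entry of $U_i$ is the least valuation among its first $i\deg\mathfrak{d}+1$ Taylor coefficients. By Leibniz's rule, $\Lambda_m$ is spanned over $R$ by the $\partial^{[i]}e_j$ with $i<p^m$. Hence (\ref{cramer}) gives
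\[
\mathrm{length}(\Lambda_m/\Lambda_0)\leq C_2\big(1+\delta_v(Y,C_3p^m)\big).
\]
Since $\delta_v(Y,n)$ is nondecreasing, the hypothesis shows that this length is $o(m)$ along a subsequence. If $\Lambda_m\neq\Lambda_{m+B}$ for all large $m$, it would be at least $m/B-O(1)$. This proves Step 1.

\medskip
\emph{Step 2. A bound for slopes.}

Let $V=\bar L_m$, and let $I$ be the image of $\bar L_0\rightarrow V$. For $0\leq i\leq p^m$ let $I_i$ be the image of $\cD_{<i}L_0$ in $V$. Then $I_{i+1}/I_i$ is a quotient of $\Theta^{\otimes i}\otimes\bar L_0$, where $\Theta$ is the tangent bundle of $\bar X$, and $I_{p^m}$ equals $V$ at the generic point. So every nonzero quotient bundle of $V$ receives a nonzero map from some $\Theta^{\otimes i}\otimes\bar L_0$ with $i<p^m$. It follows that
\[
\mu_{\min}(V)\geq\mu_{\min}(\bar L_0)-p^m|\deg\Theta|\geq-C_4p^m.
\]

\emph{Step 3. For infinitely many $m$, the bundle $V=\bar L_m$ satisfies the conclusion of Lemma \ref{descent}(a).}

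Take $B$ from that Lemma with $C=C_4$. Put $h=m+B$, where $m$ is any of the infinitely many integers with $\Lambda_m=\Lambda_{m+B+2}$. As $2p^h+p^m\leq p^{h+2}$, we have
\[
\cD_{<2p^h}\Lambda_m\subseteq\Lambda_{h+2}=\Lambda_m.
\]
So $\cD_{<2p^h}$ preserves $L_m$. Because $\bar\cD_{<p^h}$ is a ring, the product of two operators in $\cD_{<p^h}$ lies in $\cD_{<p^h}+\pi\cD_{<2p^h}$. Therefore $V$ is a module over $\bar\cD_{<p^h}$, and the Lemma applies.

\medskip
\emph{Step 4. Conclusion.}

For $m$ as in Step 3, $\bar L_m$ is trivial on a finite cover, hence semistable. So a lattice with semistable reduction exists, and $E$ is semistable by (III).

Now suppose that $L_0$ was itself chosen with $\bar L_0$ semistable. Its quotient $I$ then has degree $\geq0$. Pull back to the cover of Step 3. A subsheaf of degree $\geq0$ in a trivial bundle is spanned by constant sections, since its saturation defines a map of degree $\leq0$ to a Grassmannian. The constant sections of $V$ are killed by the $\partial^{[i]}$, $0<i<p^m$. Hence $I$ is stable under $\bar\cD_{<p^m}$, that is, $I=I_{p^m}$. So $I=V$ at the generic point, and $\Lambda_0=\Lambda_m$ by Nakayama's lemma. This holds for infinitely many $m$, so $L_0$ is stable under $\cD$. All $U_i$ then have entries in $A$, and Taylor's formula $Y=Y(0)\sum_iU_i(P)z^i$ gives the last assertion. $\hfill\Box$

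\bigskip
The Proposition uses the whole curve, and has no analogue on a disc. For instance $y=\sum_jp^{-j}t^{p^{j^2}}$ has integral derivative, while $\delta_p(y,n)$ has order $\sqrt{\log n}$.

\begin{propn}\label{etale}
Let $L$ be a lattice stable under $\cD$, and let $e\geq1$. On some connected finite \'etale cover of $\cX$, the sheaf $L/\pi^eL$ has a basis of horizontal global sections.
\end{propn}
{\bf Proof} Finite \'etale covers of $\bar X$ lift to $\cX$, so the case $e=1$ is Lemma \ref{descent}(b). By induction it is enough to show that a horizontal global section $u_0$ of $L/\pi^eL$ on some cover lifts to one of $L/\pi^{e+1}L$ on a further cover. The sheaf
\[
W=\{(u,f)\in L\oplus\cO\ |\ u\equiv fu_0\ (\mathrm{mod}\ \pi^e)\}
\]
is stable under $\cD$, and is an extension of $\cO$ by $\pi^eL$. Apply Lemma \ref{descent}(b) to $\bar W$, over the field of constants of the cover. After a further cover, $\bar W\rightarrow\bar\cO$ is a surjection of trivial bundles, so some horizontal global section of $\bar W$ maps to $1$. Locally it lifts to a section $(u,1)$ of $W$. Since $\pi W\cap(L\oplus0)=\pi^{e+1}L$, the class of $u$ modulo $\pi^{e+1}$ is independent of the lift and is horizontal. It reduces to $u_0$. $\hfill\Box$

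\section{Proofs of Theorems 2 and 3}

We return to the data of Lemma \ref{bundle}. For $v\nmid6N$ we apply Section 3 to the model of $X$ over the integers $\fo$ of $K_v$, with $P=\infty$.

\begin{lemma}\label{compare}
There is a constant $C$ such that, for all $n$,
\[
\delta_v(G,n)\leq\delta_v(Y,n)+C,\qquad\delta_v(Y,n)\leq\delta_v(G,n+C)+C.
\]
\end{lemma}
{\bf Proof} No other cusp has the same reduction as $\infty$, so $s$ is a section of $E$ over $A[1/p]$. Thus $G=Yu$ with $u\in A[1/p]^d$, which gives the first inequality. The derivatives of $s$ with respect to $z$ span a submodule of full rank which is stable under the connection. The quotient is a finitely generated torsion module with connection in characteristic zero, so it vanishes. Hence each column of $Y$ is an $A[1/p]$-linear combination of derivatives of $G$, which gives the second. $\hfill\Box$

\bigskip\noindent
{\bf Proof of Theorem 2(a)} Suppose that $v$ is not linear. By Lemma \ref{compare}, $Y$ converges on $|t|_v<1$, and (II) gives $\delta_v(Y,n)=O(\log n)$. If $\liminf\delta_v(Y,n)/\log n>0$ then $v$ is logarithmic. Otherwise $v$ is bounded, by Proposition \ref{gap}. $\hfill\Box$

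\bigskip\noindent
{\bf Proof of Theorem 3} Let $F'$ be the form in the hypothesis. Then $\eta^{-2k'}F'$ is a nonzero holomorphic section of $E_\C$ which vanishes at every cusp. It generates a line subbundle of positive degree, so $E$ is not semistable. By Lemma \ref{compare} and Proposition \ref{gap}, no place $v\nmid6N$ is bounded. Now use Theorem 2(a). $\hfill\Box$

\bigskip
Theorem 2(b) is contained in the next Lemma.

\begin{lemma}\label{uniform}
There is a finite set $\mathcal{S}$ of primes, including the divisors of $6N$, such that the following hold for $v|p$ with $p\notin\mathcal{S}$.

(a) If $v$ is not linear then $\delta_v(G,n)\leq(d-1)\lfloor\log n/\log p\rfloor$ for all $n\geq1$.

(b) If $v$ is bounded then $G$ is $v$-integral.
\end{lemma}
{\bf Proof} Choose $\mathcal{S}$ so large that over $\cO_K[1/\mathcal{S}]$ the following hold: $E$ extends to a bundle with connection $\mathcal{E}$; the section $s$ of $\mathcal{E}$ is regular along $\infty$; and the values of the $\xi_i$ at $t=0$ are a basis of the dual of $\infty^*\mathcal{E}$. For $p\notin\mathcal{S}$, form $Y$ with an $A$-basis of $\mathcal{E}$. Then $Y(0)\in GL(d,\fo)$, the matrix $Y^{-1}dY/dt$ is integral, and $G=Yu$ with $u\in A^d$. Part (a) follows from Lemma \ref{compare} and (II) with $b=0$.

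If no place $v\nmid6N$ is bounded, (b) is vacuous. Otherwise $E$ is semistable, by Proposition \ref{gap}. By (III) we may enlarge $\mathcal{S}$ so that every reduction of $\mathcal{E}$ is semistable. At a bounded place, Proposition \ref{gap} then applies to the lattice $\mathcal{E}\otimes\fo$. So $Y$ is integral, and hence so is $G$. $\hfill\Box$

\bigskip\noindent
{\bf Proof of Theorem 2(c)} A uniform limit of bounded series is bounded. Conversely let $v$ be bounded, and let $L$ be a $\cD$-stable lattice, as provided by Proposition \ref{gap}. The complement $\mathcal{U}\subset\cX$ of the cusps other than $\infty$ is affine. Scale $L$ so that $s\in L(\mathcal{U})$, and fix $c$ such that each $\pi^c\xi_i$ maps $L\otimes A$ into $\fo[[t]]$.

Given $e$, let $\cX'$ be a cover as in Proposition \ref{etale}, with horizontal basis $u_1,\dots,u_d$ of $L/\pi^eL$. After an unramified extension of $\fo$ and passage to a component, $\infty$ lifts to a section of $\cX'$, with the same completed ring $\fo[[t]]$. On the preimage $\mathcal{U}'$ of $\mathcal{U}$ we may write $s\equiv\sum h_ju_j$ with $h_j\in\cO(\mathcal{U}')$. The series $\pi^c\xi_i(u_j)\in(\fo/\pi^e)[[t]]$ is killed by every $\partial^{[n]}$ with $n>0$, so it is constant. Consequently
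\[
\pi^cg_i\equiv h\pmod{\pi^e}\qquad\mbox{for some }h\in\cO(\mathcal{U}').
\]
The geometric generic fibre of $\cX'$ is an unramified cover of $X$. It is therefore defined over $\overline{\Q}$, and it is the modular curve of a subgroup of finite index in $\Gamma(\ell)$, with the chosen point as its cusp $\infty$. So $h$ is a $\overline{\Q}_p$-linear combination of weakly holomorphic modular functions on that subgroup with algebraic coefficients. These lie in $\cO(\mathcal{U}')\otimes\overline{\Q}_p$ and hence have bounded expansions. We may thus replace the scalars by nearby algebraic numbers without disturbing the congruence. Multiply by $\pi^{-c}x^{-\nu}\eta^{2k}$, with $\pi$ chosen in $K$, and let $e\rightarrow\infty$. $\hfill\Box$

\section{Proof of Theorem 1}

Let $g=\xi(s)$ be one of the components $g_i=\xi_i(s)$ of $G$. Let $Q(n)$ be the least positive integer whose products with the coefficients of $t^0,\dots,t^n$ in $g$ are algebraic integers. We need a zero estimate of Shidlovsky's type.

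\begin{lemma}\label{zeros}
For each $J\geq1$ there is $C_J$ such that, for all $D\geq1$, every nonzero series
\begin{equation}\label{aux}
H=\sum_{0\leq i<D}\ \sum_{0\leq h<J}c_{ih}\,x^ig^h,\qquad c_{ih}\in K,
\end{equation}
vanishes at $t=0$ to order at most $C_JD$.
\end{lemma}
{\bf Proof} Consider the rational section $s'=\sum c_{ih}x^is^{\otimes h}$ of $\bigoplus_{h<J}E^{\otimes h}$, and the solution $\xi'=\bigoplus\xi^{\otimes h}$. Then $H=\xi'(s')$. The section $s'$ is regular at $\infty$ and has $O_J(D)$ poles. Let $E'$ be the subbundle generically spanned by the derivatives of $s'$, and $r$ its rank. It carries a connection, so it has degree zero. The Wronskian $s'\wedge\nabla s'\wedge\dots\wedge\nabla^{r-1}s'$ is a nonzero rational section of $\det E'\otimes\Omega_X^{\otimes r(r-1)/2}$ with $O_J(D)$ poles, and hence with $O_J(D)$ zeros.

Complete $\xi'|_{E'}\neq0$ to a basis of solutions of $E'$ at $\infty$. The order of this section at $\infty$ is then the order of the Wronskian of $r$ power series, one of which is $H$. This is at least $\mathrm{ord}\,H-r+1$. $\hfill\Box$

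\bigskip
For an embedding $\sigma:K\rightarrow\C$, the series $g^\sigma=\xi^\sigma(s^\sigma)$ comes from a connection without singularities on $X(\C)$. So it continues meromorphically to the universal cover of $X(\C)$, with poles only above cusps other than $\infty$. The natural map $\iota$ from the disc $|t|<1$ to $X(\C)$ omits those cusps. Therefore every $g^\sigma$ converges for $|t|<1$.

\begin{propn}\label{alg}
If $g$ is transcendental over $K(x)$, then $\liminf\log Q(n)/n>0$.
\end{propn}
{\bf Proof} Let $\phi$ be a universal covering map from the disc $|w|<1$ onto $X(\C)$, with $\phi(0)=\infty$. Write $\iota=\phi\circ\psi$ with $\psi(0)=0$. Since $\iota$ is not surjective, neither is $\psi$, and Schwarz's lemma gives $0<|\psi'(0)|<1$. Fix $r<1$ with
\[
\beta=r/|\psi'(0)|>1.
\]
As functions of $w=\psi(t)$, the series $x$ and $g^\sigma$ are meromorphic for $|w|<1$ and regular at $0$. Choose a polynomial $b(w)$ with $b(0)=1$ whose products with all of them are holomorphic on $|w|\leq r$. The constants $C_1,C_2,C_3$ below are independent of $D$ and $J$.

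Put $n_0=\lfloor DJ/(2[K:\Q])\rfloor$. For $i<D$ and $h<J$, the first $n_0$ coefficients of $Q(n_0)^Jx^ig^h$ are algebraic integers. By Cauchy's estimate on $|t|=\beta^{-1/4}$, their conjugates have absolute value at most $Q(n_0)^JC_1^{D+J}\beta^{n_0/4}$. For $c_{ih}\in\Z$, the vanishing of the first $n_0$ coefficients of (\ref{aux}) amounts to at most $DJ/2$ linear equations over $\Z$ in $DJ$ unknowns. Siegel's lemma gives a nonzero solution with
\begin{equation}\label{height}
\log\max|c_{ih}|\leq J\log Q(n_0)+\tfrac14n_0\log\beta+C_2(D+J).
\end{equation}
As $g$ is transcendental, $H=\alpha t^n+\cdots$ with $\alpha\neq0$, and $n_0\leq n\leq C_JD$ by Lemma \ref{zeros}. Cauchy's estimate for $b^{D+J}H^\sigma$ on $|w|=r$ gives, for every $\sigma$,
\[
\log|\sigma(\alpha)|\leq\log\max|c_{ih}|+C_3(D+J)-n\log\beta.
\]
On the other hand $Q(n)^J\alpha$ is a nonzero algebraic integer, so $|\sigma(\alpha)|\geq Q(n)^{-J}$ for some $\sigma$. With (\ref{height}) this yields
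\[
\tfrac34n\log\beta\leq2J\log Q(n)+(C_2+C_3)(D+J).
\]
Fix $J$ so large that the last term is at most $\frac14n_0\log\beta$ for all large $D$. Then
\[
\log Q(C_JD)\geq\log Q(n)\geq\frac{n_0\log\beta}{4J}
\]
for all large $D$, where we take $C_J$ to be an integer. The right side is asymptotic to a positive multiple of $D$, and $Q$ is nondecreasing. The Proposition follows. $\hfill\Box$

\begin{lemma}\label{congruence}
Suppose that no place is linear and that every $g_i$ is algebraic over $\C(j)$, where $j$ is the modular invariant. Then $\rho$ is modular.
\end{lemma}
{\bf Proof} Let $g=g_i$. It is holomorphic on $\mathfrak{H}$ and has only finitely many translates under $\Gamma$. Their symmetric functions are entire algebraic functions of $j$, that is, polynomials. So $g$ is a modular function on a subgroup of finite index, and it is integral over $\C[j]$. As its coefficients lie in $K$, it is integral over $K[j]$. Each $g^\sigma$ is then integral over $\C[j]$ and holomorphic on $\mathfrak{H}$, so it too is a modular function on a subgroup of finite index.

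Choose an integer $b\neq0$ such that $bg$ is integral over $\cO_K[j]$. Let $v$ be any finite place. By hypothesis $g$ converges for $|t|_v<1$. For $0<r<1$ the norm $|\sum c_nt^n|_r=\max|c_n|_vr^n$ is multiplicative, and $|j|_r=r^{-\ell}$. The monic equation for $bg$ therefore gives $|bg|_r\leq r^{-C}$ with $C$ independent of $r$. Letting $r\rightarrow1$, we see that $bg$ is $v$-integral. Hence $bg\in\cO_K[[t]]$.

For $\omega\in\cO_K$, the sum $\sum_\sigma\sigma(\omega)\,bg^\sigma$ lies in $\Z[[t]]$, so by (I) it is invariant under a congruence subgroup. The function $g$ is a linear combination of such sums. Thus all $f_i$ are forms on a common congruence subgroup. This subgroup lies in $\ker\rho$, because the $f_i$ are independent. $\hfill\Box$

\bigskip\noindent
{\bf Proof of Theorem 1} Suppose that no place is linear. If $\rho(\Gamma)$ is finite then the $g_i$ are algebraic over $\C(j)$, and Lemma \ref{congruence} contradicts the hypothesis that $\rho$ is not modular.

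In general, let $\Sigma$ be the set of primes lying below a logarithmic place, and suppose that it has lower density zero. We estimate the contribution of each prime $p$ to $\log Q(n)$. Each of the finitely many $p\in\mathcal{S}$ contributes $o(n)$. If $p\notin\mathcal{S}\cup\Sigma$, all places above $p$ are bounded by Theorem 2(a), and $p$ contributes nothing by Lemma \ref{uniform}(b). If $p\in\Sigma\setminus\mathcal{S}$, then by Lemma \ref{uniform}(a) it contributes at most $(d-1)\log n$, and nothing when $p>n$. So
\[
\log Q(n)\leq(d-1)\,\#\{p\in\Sigma\ |\ p\leq n\}\,\log n+o(n).
\]
By the prime number theorem, $\liminf\log Q(n)/n=0$. Proposition \ref{alg} shows that every $g_i$ is algebraic over $K(x)$, hence over $\C(j)$, and Lemma \ref{congruence} again gives a contradiction. So (b) holds.

The last assertion of the Theorem follows, since congruence forms with coefficients in $K$ have bounded denominators. $\hfill\Box$

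\section{Concluding remarks}

Alternative (b) cannot be dropped from Theorem 1, even when $d=2$. Let $r\in\Q\setminus\Z$ have denominator $M$, and put $\theta=q\,d/dq$. The equation $\theta^2y=\frac14r^2E_4y$ has the solutions $q^{\pm r/2}y_{\pm r}$, where $y_r=\sum a_n(r)q^n$ is given by
\[
a_0=1,\qquad n(n+r)a_n=60r^2\sum_{i=1}^n\sigma_3(i)a_{n-i}.
\]
They are the components of a form $F_r$ of weight $-1$, for a representation $\rho_r$ of determinant $1$ and projective level $M$. For $r=m_1-m_2$, this is the form of least weight in \cite{M2} divided by a power of $\eta$.

\begin{propn}
Suppose that $M|60$. Then $y_r$ is $p$-integral for $p|M$, and $\delta_p(y_r,n)=O(\log n)$ for every other prime $p$.
\end{propn}
{\bf Proof} First let $p\nmid M$, and put $a=(6r+1)/12$. By \cite{FM},
\[
q^{r/2}y_r=\eta^{-2}j^{-a}\sum_{n\geq0}\frac{(a)_n(a+1/3)_n}{(1+r)_n\,n!}\,\frac{1728^n}{j^n}.
\]
The series $(qj)^{1/12}=E_4^{1/4}\prod(1-q^n)^{-2}$ has integer coefficients, so $(qj)^{-a}$ is $p$-integral. For rational $c\notin\Z_{\leq0}$, the valuation $\nu_p((c)_n)$ is $n/(p-1)+O(\log n)$ if $c$ is $p$-integral, and $n\nu_p(c)$ otherwise. So the coefficient of $j^{-n}$ has valuation $\geq-O(\log n)$. For $p=2$ and $p=3$ the linear terms are $6n-4n-2n$ and $3n-2n-n$ respectively.

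Now let $p^e\|M$ with $e\geq1$, so that $p^e\leq5$, and let $r$ vary in $U=p^{-e}\Z_p^*$. The coefficients of $\theta y_r/y_r=\sum w_nq^n$ satisfy
\[
(n+r)w_n=60r^2\sigma_3(n)-\sum_{0<i<n}w_iw_{n-i}.
\]
Since $|n+r|_p=|r|_p>1$ and $60r\in\Z_p$, all $w_n$ lie in $\Z_p$. If $r$ is rational with denominator exactly $p^e$, then $\rho_r$ has finite image and is modular (\cite{M2}, Proposition 3.2; if reducible, it is a sum of two characters). In that case $y_r$ converges on $|q|_p<1$. It has no zeros there, because $\theta y_r/y_r$ has no poles. So $y_r\in\Z_p[[q]]$. Such $r$ are dense in $U$, and each $a_n(r)$ is continuous on $U$. Hence $y_r\in\Z_p[[q]]$ for all $r\in U$. $\hfill\Box$

\bigskip
When $M|60$ and $M>6$, the representation $\rho_r$ is not modular, and yet no prime is linear. This explains why the method of \cite{M2} stops at these classes. For $r=1/30$, the form $F_r$ is integral at $2$, $3$ and $5$, and by Theorem 3 every other prime is logarithmic.

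\medskip
Our results have two limitations. First, they concern the vector $F$ as a whole, and do not say which component carries the unbounded powers. Second, one expects alternative (b) of Theorem 1, with unbounded places instead of logarithmic ones, whenever $\rho(\Gamma)$ is infinite. We have proved this only when no place is linear, or under the hypothesis of Theorem 3. By Theorem 2(b), a form with only finitely many unbounded places has only finitely many primes in its denominators. That $\rho(\Gamma)$ is then finite would follow from the Grothendieck--Katz $p$-curvature conjecture (see \cite{BCR}), which remains open.

\end{document}
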